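\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\T}{\mathrm{T}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Outliers of elliptic random matrices]{Outliers of elliptic random matrices under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

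\begin{abstract}
O'Rourke and Renfrew located the outliers of bounded rank perturbations of elliptic random matrices whose entries have a finite fourth moment. We give necessary and sufficient conditions for their theorem. Let $(\xi_1,\xi_2)$ be a pair of mirrored entries, with mean zero and unit variance. The unperturbed matrix almost surely has no outliers if and only if $\E|\xi_1\xi_2|^2<\infty$. In particular, the spectral radius of a normalized iid matrix converges almost surely under a second moment assumption alone. The outliers of every perturbation of bounded rank and norm converge almost surely if and only if, in addition, an explicit tail integral is finite. This second condition does not follow from finite variance, and it is not needed for convergence in probability. The proofs use an approximate resolvent built from self-avoiding paths.
\end{abstract}

\maketitle

\section{Introduction}

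For the classical models of random matrix theory, the limiting distribution of the eigenvalues is determined by two moments of the entries. That limit carries no information about \emph{outliers}, the individual eigenvalues that stay away from its support. This paper determines which assumptions on the entries are needed to locate the outliers of elliptic random matrices and of their bounded rank perturbations. We first describe the model and the known results.

\subsection{Elliptic random matrices}

The following model goes back to Girko \cite{G}. We use the formulation of \cite{OR}, but allow complex entries.

\begin{definition}[Condition {\bf C1}]
Let $(\xi_1,\xi_2)$ be a random vector in $\C^2$ with $\E\xi_i=0$ and $\E|\xi_i|^2=1$, and put $\rho:=\E[\xi_1\xi_2]$. Let $Y_N$ be the upper left $N\times N$ corner of an infinite array $(y_{ij})_{i,j\geq1}$. The sequence $\{Y_N\}_{N\geq1}$ satisfies condition {\bf C1} with atom variables $(\xi_1,\xi_2)$ if
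\begin{itemize}
\item each pair $(y_{ij},y_{ji})$ with $i<j$ is distributed as $(\xi_1,\xi_2)$,
\item the $y_{ii}$ are identically distributed, with mean zero and finite variance,
\item all these pairs and diagonal entries are jointly independent.
\end{itemize}
We write $X_N:=N^{-1/2}Y_N$.
\end{definition}

Wigner matrices ($\xi_2=\bar\xi_1$) and matrices with iid entries are special cases. For $\delta>0$ let
$$ \mathcal E_\rho:=\{x+\rho\bar x: |x|\leq1\},\qquad \mathcal E_{\rho,\delta}:=\{z\in\C:\dist(z,\mathcal E_\rho)\leq\delta\}. $$
The set $\mathcal E_\rho$ is a filled ellipse with semi-axes $1+|\rho|$ and $1-|\rho|$.

\begin{theorem}[Circular and elliptic laws, \cite{TV,NgO}] \label{thm:law}
Assume {\bf C1}. Suppose that the entries are iid, or that they are real and $|\rho|<1$. Then, almost surely, the empirical spectral measure of $X_N$ converges weakly to the uniform probability measure on $\mathcal E_\rho$.
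\end{theorem}

\subsection{Outliers in the spectrum}

An eigenvalue $\lambda$ of a bounded rank perturbation with $|\lambda|>1$ produces an outlier near $\lambda+1/\lambda$ in the Wigner case \cite{CDF} and near $\lambda$ in the iid case \cite{Tao}. O'Rourke and Renfrew showed that in general the outlier lies near $\lambda+\rho/\lambda$. It is convenient to name the hypothesis and the conclusion of their theorem.

\begin{definition}[Admissible perturbations]
Let $\delta>0$. A sequence of deterministic $N\times N$ matrices $C_N$ is \emph{$\delta$-admissible} if the ranks and spectral norms of the $C_N$ are bounded and, for large $N$, no eigenvalue $\lambda$ of $C_N$ satisfies
$$ |\lambda|>1\quad\text{and}\quad\lambda+\rho/\lambda\in\mathcal E_{\rho,3\delta}\setminus\mathcal E_{\rho,\delta}. $$
Let $\lambda_1,\dots,\lambda_j$ be the eigenvalues of $C_N$ with $|\lambda|>1$ and $\lambda+\rho/\lambda\notin\mathcal E_{\rho,3\delta}$, where $j$ may depend on $N$. If $X_N+C_N$ has exactly $j$ eigenvalues $z_1,\dots,z_j$ outside $\mathcal E_{\rho,2\delta}$, put
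$$ \Delta_N:=\min\max_{i\leq j}|z_i-\lambda_i-\rho/\lambda_i|, $$
the minimum being over orderings of the $z_i$ (and $\Delta_N:=0$ if $j=0$). Otherwise put $\Delta_N:=\infty$. Eigenvalues are counted with algebraic multiplicity.
\end{definition}

\begin{theorem}[O'Rourke--Renfrew, \cite{OR}] \label{thm:OR}
Assume {\bf C1} with real entries, and suppose that $\xi_1$ and $\xi_2$ have finite fourth moments. Then $\Delta_N\to0$ almost surely, for every $\delta>0$ and every $\delta$-admissible sequence.
\end{theorem}

Han \cite{HanBand} extended this to complex $\rho$ and to sparse and banded models, for Gaussian or suitably bounded entries or for symmetric entries with more than four moments.

\subsection{Entries without a fourth moment}

For Wigner matrices the fourth moment cannot be dropped, even when $C_N=0$ \cite{BY}. The iid case is different. Following partial results in \cite{BCCT}, Bordenave, Chafa\"i, and Garc\'ia-Zelada proved the next theorem, in which $\spr$ denotes the spectral radius.

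\begin{theorem}[Spectral radius of iid matrices, \cite{BCG}] \label{thm:BCG}
If the entries of $Y_N$ are iid with mean zero and unit variance, then $\spr(X_N)\to1$ in probability.
\end{theorem}

They asked whether the convergence is almost sure. They also conjectured that $\E|\xi_1\xi_2|^2<\infty$ is the condition which interpolates between the iid and Wigner cases. Fran\c{c}ois and Garc\'ia-Zelada \cite{FG} restated the conjecture in terms of the characteristic polynomial and treated the Gaussian case.

For iid entries with two moments, Han \cite{HanFinite} located the outliers when $C_N$ has boundedly many nonzero entries, or has all entries of size $O(1/N)$.\footnote{The conclusion is worded in \cite{HanFinite} as an almost sure one, but the method is convergence in distribution of the characteristic polynomial. The later account in \cite{HanLDP} records convergence in probability as the known result for the spectral radius under two moments.} He left open the case of general $C_N$, the convergence of the resolvent, and the case of entries with nonzero mean.

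\section{Main results}

Our results involve two conditions, one on the product of the atom variables and one on their tails.

\begin{definition}[Conditions {\bf P} and {\bf T}]
Condition {\bf P} holds if
$$ \E|\xi_1\xi_2|^2<\infty. $$
Condition {\bf T} holds if
$$ \int_1^\infty\psi(t)\frac{dt}{t}<\infty,\qquad\text{where}\quad \psi(t):=\sup_{x\geq t}x^2\,\Prob\big(\max\{|\xi_1|,|\xi_2|\}>x\big). $$
\end{definition}

For the unperturbed matrix there is a dichotomy.

\begin{theorem}[No outliers] \label{thm:no}
Assume {\bf C1}.
\begin{enumerate}[(i)]
\item If {\bf P} holds and $\delta>0$, then almost surely every eigenvalue of $X_N$ lies in $\mathcal E_{\rho,\delta}$ for all large $N$.
\item If {\bf P} fails, then $\limsup_{N\to\infty}\spr(X_N)=\infty$ almost surely.
\end{enumerate}
\end{theorem}

So the condition conjectured in \cite{BCG} is exactly the one that excludes outliers almost surely. It holds automatically for independent entries. Together with Theorem \ref{thm:law}, this answers the question on almost sure convergence in Theorem \ref{thm:BCG}.

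\begin{corollary}[Spectral radius]
If the entries are iid with mean zero and unit variance, then $\spr(X_N)\to1$ almost surely. If {\bf C1} and {\bf P} hold with real entries and $|\rho|<1$, then $\spr(X_N)\to1+|\rho|$ almost surely.
\end{corollary}

One might expect {\bf P} to suffice for all of Theorem \ref{thm:OR}. It does not, even for iid entries. Our main theorem gives the exact conditions.

\begin{theorem}[Outliers for low rank perturbations] \label{thm:main}
Assume {\bf C1}. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $\delta>0$ and every $\delta$-admissible sequence, $\Delta_N\to0$ almost surely.
\item Conditions {\bf P} and {\bf T} both hold.
\end{enumerate}
Moreover, under {\bf P} alone, $\Delta_N\to0$ in probability for every $\delta>0$ and every $\delta$-admissible sequence.
\end{theorem}

\begin{remark}
Condition {\bf T} holds if $\E|\xi_i|^2\log(2+|\xi_i|)<\infty$ for $i=1,2$. It follows from finite variance whenever $x^2\Prob(\max_i|\xi_i|>x)$ is eventually nonincreasing. It fails for the symmetric law of unit variance which has $\Prob(|\xi|=x_l)=2^{-l}x_l^{-2}$ for $x_l=2^{2^l}$, $l\geq1$, and its remaining mass at zero. Thus the almost sure outlier theorem of \cite{Tao} is false for some iid matrices with finite variance.
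\end{remark}

\begin{remark}
When $|\rho|=1$, condition {\bf P} is the fourth moment condition. When $|\rho|<1$ it is much weaker. For example, for $0\leq\rho<1$ it holds for $\xi_i=\sqrt\rho\,g+\sqrt{1-\rho}\,\xi_i'$, where $g,\xi_1',\xi_2'$ are independent, $g$ is a standard real Gaussian, and the $\xi_i'$ are arbitrary with mean zero and unit variance.
\end{remark}

\begin{remark}
Our necessity statements concern almost sure convergence. For convergence in probability, {\bf P} can be relaxed slightly in the Wigner case \cite[Section 5.1]{BS}, and we do not determine the exact condition. Nor do we address the limit law for the characteristic polynomial conjectured in \cite{FG}.
\end{remark}

Next we add a constant to every entry. Let $\varphi_N:=N^{-1/2}(1,\dots,1)^\T$. The following was proved in \cite{Tao,OR} under a fourth moment assumption.

\begin{theorem}[Entries with nonzero mean] \label{thm:mean}
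Assume {\bf C1} and {\bf P}, and fix $\delta>0$ and $\mu\in\C\setminus\{0\}$. Almost surely, for large $N$, the matrix $X_N+\mu\sqrt N\varphi_N\varphi_N^*$ has exactly one eigenvalue outside $\mathcal E_{\rho,\delta}$, and this eigenvalue is $\mu\sqrt N+o(1)$.
\end{theorem}

Both perturbation results come from a limit law for the resolvent. The map
$$ z(\omega):=\omega^{-1}+\rho\omega $$
sends $\{0<|\omega|<1\}$ conformally onto $\C\setminus\mathcal E_\rho$. For each $\delta>0$ there is $r<1$ such that the image of $\{0<|\omega|<r\}$ contains $\C\setminus\mathcal E_{\rho,\delta}$. We put
$$ G_N(\omega):=(z(\omega)I-X_N)^{-1},\qquad G_N(0):=0. $$
Near the origin,
\begin{equation} \label{eq:taylor}
G_N(\omega)=\omega I+\omega^2X_N+O(|\omega|^3)\qquad(N\text{ fixed}).
\end{equation}

\begin{theorem}[Isotropic limit law] \label{thm:iso}
Assume {\bf C1} and {\bf P}. Let $u_N,v_N\in\C^N$ be deterministic unit vectors, and let $r<1$. Then
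$$ \sup_{|\omega|\leq r}\big|u_N^*G_N(\omega)v_N-\omega\,u_N^*v_N\big|\longrightarrow0 $$
in probability. The convergence is almost sure if {\bf T} holds, or if $u_N=v_N=\varphi_N$.
\end{theorem}

\subsection{Overview}

The proof in \cite{OR} rests on a uniform bound for $\|G_N\|$. By Cauchy's formula such a bound would also bound $\|X_N\|$, so it is false without a fourth moment. We construct instead an explicit matrix $Q$, a generating function of self-avoiding paths, for which
$$ (zI-X_N)Q=I+R_0. $$
No monomial of $R_0$ uses an entry twice. Hence the second moment of $R_0$ involves only the variances of the entries and $\E|\xi_1\xi_2|^2$. The Hilbert--Schmidt norm of $R_0$ is of order one, but we show that its spectral norm tends to zero. To obtain summable probabilities with no moments to spare, we use a comparison inequality for a convex function that is quartic near zero and subquadratic at infinity.

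Several ingredients have precedents. Orthogonality of monomials is the source of tightness in \cite{BCG}. The recursion for our path matrices is a variant of the Chebyshev recursion for non-backtracking walks \cite{Sodin}. Self-avoiding path matrices appear in \cite{Mas}, and they are used for spike estimation under heavy-tailed noise in \cite{DHS}. The comparison inequality is modeled on the replacement proof of global hypercontractivity in \cite{KLLM}. The passage from an isotropic law to outliers follows \cite{BGN,Tao,OR}.

Section \ref{sec:tools} collects the probabilistic tools, and Section \ref{sec:approx} constructs the approximate resolvent. In Section \ref{sec:iso} we deduce all the convergence statements from two error bounds, which are proved in Section \ref{sec:errors}. Section \ref{sec:nec} shows that {\bf P} and {\bf T} are necessary. The comparison inequality is proved in Appendix \ref{app:comp}.

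\subsection{Notation}

We write $[N]=\{1,\dots,N\}$ and denote the standard basis vectors by $e_i$. For a rectangular matrix $Z$, the spectral norm is $\|Z\|$, and
$$ \|Z\|_2:=(\tr ZZ^*)^{1/2},\qquad\|Z\|_4:=(\tr ZZ^*ZZ^*)^{1/4}. $$
Thus $\|Z\|\leq\|Z\|_4\leq\|Z\|_2$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive absolute constants. The letter $C$ denotes a constant that may change from line to line. It may depend on the laws of the entries and on fixed parameters such as $r$ and $\eps$, but not on $N$ or on the size of a path or diagram. We often omit the subscript $N$.

\section{Preliminary tools and notation} \label{sec:tools}

Condition {\bf C1} is assumed from now on. Condition {\bf P} is assumed everywhere except in Section \ref{sec:necP}.

\subsection{Truncation}

Let $M=M(N)$ be the least power of two with $M\geq N$. Define
$$ s_{ij}=s_{ji}:=y_{ij}y_{ji}\ind{|y_{ij}y_{ji}|\leq M}-\rho_N\quad(i\neq j),\qquad s_{ii}:=y_{ii}\ind{|y_{ii}|^2\leq M}-\nu_N, $$
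where the constants $\rho_N,\nu_N$ make these variables centered. Their second moments are bounded uniformly in $N$, and
\begin{equation} \label{eq:center}
|\rho_N|\leq1,\qquad\rho_N=\rho+O(N^{-1}),\qquad\nu_N=O(N^{-1/2}).
\end{equation}
Let $\Omega_N$ be the event that
\begin{equation} \label{eq:omega}
y_{ij}y_{ji}=s_{ij}+\rho_N\quad\text{and}\quad y_{ii}=s_{ii}+\nu_N\qquad\text{for all distinct }i,j\in[N].
\end{equation}
The sum of $M^2\Prob(|\xi_1\xi_2|>M)+M\Prob(|y_{11}|^2>M)$ over powers of two is finite. So, almost surely, $\Omega_N$ holds for all large $N$. The individual off-diagonal entries are not truncated.

\subsection{Diagram sums}

By a \emph{variable} we mean one of the symbols $y_{ij}$ ($i\neq j$) or $s_{ij}$ (possibly with $i=j$). It is \emph{attached} to the unordered pair $\{i,j\}$. All variables are centered, and the groups of variables attached to different pairs are independent.

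\begin{definition}[Diagrams]
A \emph{diagram} $H$ is a finite graph without multiple edges in which each edge is of one of three kinds: an oriented \emph{arc}, an unoriented \emph{link}, or a \emph{loop}. It may have a \emph{row root} and a \emph{column root}, which may coincide. We require that
\begin{itemize}
\item at most one edge is a link or a loop,
\item every vertex that meets no edge is a root,
\item there are at most two components, and $\sum_x(\deg x-2)_+\leq2$, where loops do not count towards degrees.
\end{itemize}
We write $n(H)$ for the number of vertices.
\end{definition}

A \emph{labeling} is an injective map $\pi$ from the vertices of $H$ to $[N]$. It assigns the variable $y_{\pi(x)\pi(x')}$ to an arc $x\to x'$ and the variable $s_{\pi(x)\pi(x')}$ to a link or loop $\{x,x'\}$. Let $\pi(H)$ be the set of these variables. Let $J_\pi:=e_ae_b^\T$, where $a$ and $b$ are the labels of the row and column roots; the factor of an absent root is omitted. A \emph{diagram sum} is an expression
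$$ Z=\sum_\pi c(\pi)\,J_\pi\prod_{x\in\pi(H)}x $$
with deterministic coefficients $c(\pi)$. For a set $F$ of variables, put
$$ \partial_FZ:=\sum_{\pi:F\subset\pi(H)}c(\pi)\,J_\pi\prod_{x\in\pi(H)\setminus F}x,\qquad\sigma_F^2:=\sum_{\pi:F\subset\pi(H)}|c(\pi)|^2, $$
and let $\sigma:=\sigma_\emptyset$.

\begin{lemma}[Second moments] \label{lem:L2}
Let $Z$ be a diagram sum with at most $k$ edges. Substitute for its variables any centered random variables such that the groups attached to different pairs are independent. Suppose the second moments are at most $\theta^2$ on arcs and at most $B$ on the link or loop, where $\theta,B\geq1$. Then, with an absolute constant $C$,
$$ \E\|\partial_FZ\|_2^2\leq C(k+1)^2B\theta^{2k}\sigma_F^2. $$
\end{lemma}

\begin{proof}
The terms of two labelings are orthogonal unless they use the same unordered pairs and give the same labels to the roots. In that case the labelings differ by an automorphism of the underlying unoriented graph. An automorphism is determined by the image of one oriented edge (or of the only vertex) in each component, together with boundedly many choices at the vertices of degree three or four, of which there are at most two. So there are $O((k+1)^2)$ automorphisms. Now apply the Cauchy--Schwarz inequality within each class of labelings.
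\end{proof}

\subsection{A comparison inequality}

Define
$$ \Phi(Z):=(1+\|Z\|_4^4)^{3/8}-1\asymp\min\{\|Z\|_4^4,\|Z\|_4^{3/2}\}. $$
This function is convex, because $(1+\|Z\|_4^4)^{1/4}$ is convex. For $0<\kappa\leq1/2$ and $x\geq0$, put
$$ \Theta(x):=\min\{x^\kappa,x^{-\kappa}\},\qquad\Psi(x):=x^2\Theta(x). $$
The function $\Psi$ is increasing, and $\Psi(tx)\leq t^3\Psi(x)$ for $t\geq1$.

\begin{lemma}[Comparison] \label{lem:comp}
Let $0<\eps<1$. There are constants $K,C\geq1$, $\kappa\in(0,1/2]$ and $\tau>0$, and a random variable $\eta$, with
$$ K\tau\leq\eps,\qquad\E\eta^2\leq\tau,\qquad0\leq\eta\leq|\xi_1|+|\xi_2|+2, $$
such that for every $N$ and every diagram sum $Z$ with at most $k$ edges,
\begin{align}
\E\Phi(Z)&\leq\E\Phi(\tilde Z)+C\sum_{F\neq\emptyset}K^{|F|}\,\E\Psi\big((1+\eps)^k\sigma_F\eta_F\big), \label{eq:comp1}\\
\E\Phi(\tilde Z)&\leq C\,\Psi\big((1+\eps)^k\sigma\big). \label{eq:comp2}
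\end{align}
Here $\tilde Z$ is obtained from $Z$ by substituting centered random variables bounded by $C$, independent over different pairs. The random variable $\eta_F$ is a product of independent factors: a copy of $\eta$ for each $y_{ij}\in F$, and a copy of $|s_{ij}|$ if $s_{ij}\in F$.
\end{lemma}

The proof is in Appendix \ref{app:comp}.

\subsection{A maximal inequality}

Let $U_{H,N}$ be the diagram sum of $H$ in dimension $N$ with all coefficients equal to one.

\begin{lemma} \label{lem:doob}
Let $0<r<r_1<1$. There are integers $N_0<N_1<\cdots$ with
$$ 1<\inf_iN_i/N_{i-1}\leq\sup_iN_i/N_{i-1}\leq(r_1/r)^2 $$
such that, for every diagram $H$, all $t,\lambda>0$, and $\Xi=\Phi$ or $\Xi=\|\cdot\|_2^2$,
$$ \Prob\Big(\max_{N_{i-1}<N\leq N_i}\Xi(tU_{H,N})\geq\lambda\Big)\leq\lambda^{-1}\,\E\,\Xi(tU_{H,N_i}). $$
\end{lemma}

\begin{proof}
Take $N_i=\lfloor2^{(i+i_0)/p}\rfloor$, with the integer $p$ and then the integer $i_0$ large. The truncation level $M(N)$ is constant for $N_{i-1}<N\leq N_i$. For such $N$, the matrix $U_{H,N}$ is the upper left corner of $\E[U_{H,N_i}\mid Y_N]$. Indeed, a vertex that is not a root meets an edge, and if its label exceeds $N$ then the monomial has conditional mean zero. Passing to a corner does not increase $\Xi$. Since $\Xi$ is convex, Doob's inequality applies.
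\end{proof}

\section{An approximate resolvent} \label{sec:approx}

\subsection{Paths and lollipops}

A \emph{path} of length $|\gamma|=k\geq0$ is a sequence $\gamma=(i_0,\dots,i_k)$ of distinct elements of $[N]$. Its weight is $X_\gamma:=X_{i_0i_1}\cdots X_{i_{k-1}i_k}$, which is $1$ if $k=0$. For $S\subset[N]$, let $(P_k^S)_{ab}$ be the total weight of the paths of length $k$ from $a$ to $b$ that avoid $S$. Put $P_{-1}^S:=0$ and
$$ Q^S=Q^S(\omega):=\sum_{k\geq0}\omega^{k+1}P_k^S. $$
The sum is finite.

For $1\leq\ell\leq k$, the \emph{lollipop} $H_{k,\ell}$ is the following connected diagram with $k$ vertices. Its \emph{tail} is an oriented path of $k-\ell$ arcs from the row root to the column root. Its \emph{head} meets the tail only in the row root. The head is a loop if $\ell=1$, a link if $\ell=2$, and an oriented cycle of $\ell$ arcs if $\ell\geq3$. Let $L^S_{k,\ell}$ be the diagram sum of $H_{k,\ell}$ with coefficient $N^{-k/2}$ on labelings that avoid $S$ and zero on the others. Let $L_k^S:=\sum_{\ell=1}^kL^S_{k,\ell}$. We omit $S$ when it is empty.

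\begin{lemma}[Resolvent identity for paths] \label{lem:identity}
On $\Omega_N$, the rows of $(z(\omega)I-X)Q^S$ with index outside $S$ agree with those of $I+R_0^S$, where
\begin{equation} \label{eq:R0}
R_0^S:=\sum_{k\geq0}\Big(\alpha_{k+|S|}\,\omega-\frac{\nu_N}{\sqrt N}\Big)\omega^{k+1}P_k^S-\sum_{k\geq1}\omega^kL_k^S
\end{equation}
and $\alpha_l:=\rho-\rho_N\big(1-\frac{l+1}N\big)$.
\end{lemma}

\begin{proof}
Let $a\notin S$. The entry $(XP_k^S)_{ab}$ is the sum of $X_{ai_0}X_\gamma$ over paths $\gamma=(i_0,\dots,i_k)$ that avoid $S$ and end at $b$. The paths that miss $a$ contribute $(P^S_{k+1})_{ab}$. If $a=i_{\ell-1}$, the walk $(a,i_0,\dots,i_k)$ traces out the lollipop $H_{k+1,\ell}$.

For $\ell=1,2$ we apply \eqref{eq:omega} to the head. When $\ell=2$, the term containing $\rho_N$ does not depend on $i_0$, which has $N-|S|-k$ possible values. Hence, in row $a$,
$$ XP_k^S=P_{k+1}^S+\rho_N\frac{N-|S|-k}{N}P^S_{k-1}+\frac{\nu_N}{\sqrt N}P_k^S+L_{k+1}^S. $$
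Multiply by $\omega^{k+1}$, sum over $k$, and subtract the result from $z(\omega)Q^S=\sum_k(\omega^k+\rho\omega^{k+2})P_k^S$.
\end{proof}

The main error in \eqref{eq:R0} is the sum over lollipops.

\begin{theorem}[Lollipop bound] \label{thm:lollipop}
For every $r<1$, almost surely $\sum_{k\geq1}r^k\|L_k\|\to0$.
\end{theorem}

\subsection{Negligible terms}

All the other errors will be of the following form.

\begin{definition} \label{def:negl}
A sequence $R=R_N(\omega)$ of random matrix polynomials is \emph{negligible} if there are a constant $A$ and lists $\mathcal H_m$ of diagrams, independent of $N$, with the following properties. The list $\mathcal H_m$ contains at most $Am^A$ diagrams, each with at most $m$ edges. On $\Omega_N$,
$$ R=\sum_{m\geq1}\omega^m\sum_{H\in\mathcal H_m}Z_H, $$
where $Z_H$ is a diagram sum of $H$ satisfying
\begin{equation} \label{eq:negl}
\sigma^2\leq Am^AN^{-1},\qquad\sigma^2_{\{s_{ij}\}}\leq Am^AN^{-2}\quad\text{for }i\neq j.
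\end{equation}
We call $R$ \emph{flat} if, in addition, each $Z_H$ equals $c\,U_{H,N}$ for a number $c$ with $|c|^2N^{n(H)}\leq Am^AN^{-1}$.
\end{definition}

\begin{theorem}[Negligible terms] \label{thm:negl}
Let $R$ be negligible and $r<1$. Then $\sup_{|\omega|\leq r}\|R(\omega)\|\to0$ in probability. The convergence is almost sure if $R$ is flat or if {\bf T} holds.
\end{theorem}

Theorems \ref{thm:lollipop} and \ref{thm:negl} are proved in Section \ref{sec:errors}.

Fix unit vectors $u=u_N$ and $v=v_N$. The norm of $u^*Q$ need not stay bounded almost surely, so the smallness of $R_0$ does not by itself control $u^*Gv$. We therefore also approximate $Gvu^*G$.

For a path $\gamma$ from $j$ to $b$, let $S=S(\gamma)$ be the set of its vertices \emph{other than} $j$, and let $w_\gamma:=\omega^{|\gamma|+1}\bar u_jX_\gamma e_b^\T$. Thus $u^*Q=\sum_\gamma w_\gamma$. Define
$$ W:=\sum_\gamma Q^{S(\gamma)}v\,w_\gamma $$
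and
\begin{align*}
R_1&:=u^*Qv-\omega\,u^*v,\\
R_2&:=(z(\omega)I-X)W-vu^*Q,\\
R_3&:=u^*W-\omega\,(u^*v)\,u^*Q.
\end{align*}

\begin{lemma} \label{lem:R123}
The sequences $R_1,R_2,R_3$ are negligible. They are flat if $u=v=\varphi_N$.
\end{lemma}

\begin{proof}
We have $R_1=\sum_{k\geq1}\omega^{k+1}u^*P_kv$ and
$$ R_3=\sum_\gamma\Big(-\omega\sum_{a\in S}\bar u_av_a+\sum_{k\geq1}\omega^{k+1}u^*P_k^Sv\Big)w_\gamma. $$
The rows of $Q^S$ with index in $S$ vanish. By Lemma \ref{lem:identity}, on $\Omega_N$ we have $R_2=\sum_\gamma d_\gamma w_\gamma$, where the column vector $d_\gamma$ is given by
$$ (d_\gamma)_a=\begin{cases}(R_0^Sv)_a,&a\notin S,\\-v_a-(XQ^Sv)_a,&a\in S.\end{cases} $$

Each monomial of $R_2$ or $R_3$ consists of $\gamma$ and possibly a second piece, which is a path or a lollipop avoiding $S$. The second piece may contain $j$. In the term $XQ^Sv$ it is also joined to a vertex $a\in S$ by an arc. Group the monomials according to the sizes of the two pieces, the size of the head, the position of $a$ on $\gamma$ when $a\in S$, and whether and where $j$ occurs in the second piece. Each group is a sum over labelings of a fixed graph. The coefficient of $\omega^m$ contains polynomially many groups. Each graph has at most $m$ edges and two components, and satisfies $\sum_x(\deg x-2)_+\leq2$.

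Call a vertex \emph{marked} if it carries a coordinate of $u$ or $v$. By \eqref{eq:center}, the coefficients in each group satisfy
$$ |c(\pi)|\leq Cm\,N^{-p/2}\prod_{x\text{ marked}}f_x(\pi(x)),\qquad\sum_{i=1}^Nf_x(i)^2\leq1, $$
where $p$ counts the factors $N^{-1/2}$. Hence $\sigma^2\leq Cm^2N^\chi$, where $\chi$ is the number of unmarked vertices minus $p$.

The path $\gamma$ has $|S|$ arcs and its initial vertex is marked, so it contributes zero to $\chi$. The remaining factor contributes at most the amount shown here:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
factor&unmarked vertices added&$p$&total\\ \hline
$u^*P_k^Sv$, $k\geq1$&$k-1$&$k$&$-1$\\
$v_a$ or $\bar u_av_a$, $a\in S$&$-1$&$0$&$-1$\\
$(L^S_{k,\ell}v)_a$&$k-1$&$k$&$-1$\\
$O(m/N)\,(P_k^Sv)_a$&$k$&$k+2$&$-2$\\
$(XP_k^Sv)_a$, $a\in S$&$k$&$k+1$&$-1$
\end{tabular}
\end{center}
If $j$ coincides with an otherwise unmarked vertex of the second piece, then $\chi$ drops by one more. The first line also covers $R_1$. Thus $\chi\leq-1$ in all cases.

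Every one of these graphs is a diagram, with one exception. In the last line, the second piece may start at $j$ while $a$ is the second vertex of $\gamma$. The monomial then contains $y_{aj}y_{ja}=s_{aj}+\rho_N$. We split it into a term with a link and a term in which this edge is deleted; neither operation changes $\chi$. If $k=0$, deleting the edge leaves $j$ isolated, with weight $\bar u_jv_j$. We then sum over the label of $j$ and use $\sum_j|u_jv_j|\leq1$, which again leaves $\chi$ unchanged. All groups are now diagram sums, and the first bound in \eqref{eq:negl} holds.

If a link has an unmarked endpoint, prescribing its variable gains a factor $O(1/N)$. Both endpoints are marked only in the third line, when $k=\ell=2$ and $j$ is the endpoint that does not carry $v$. In that case $\chi=-2$. This proves the second bound in \eqref{eq:negl}.

If $u=v=\varphi_N$, the coefficients do not depend on the labeling, and the same count gives $|c|^2N^{n(H)}\leq Cm^2N^\chi$.
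\end{proof}

\section{The isotropic limit law and its consequences} \label{sec:iso}

In this section we take Theorems \ref{thm:lollipop} and \ref{thm:negl} for granted.

\subsection{Absence of outliers}

\begin{proof}[Proof of Theorem \ref{thm:no}(i)]
The matrix $P_k$ is a diagram sum with $k+1$ vertices and constant coefficient $N^{-k/2}$. By \eqref{eq:center}, the first sum in \eqref{eq:R0} with $S=\emptyset$ is therefore negligible and flat. So for each $r<1$, almost surely,
\begin{equation} \label{eq:param}
(z(\omega)I-X)Q=I+R_0\ \text{ for large }N,\qquad\sup_{|\omega|\leq r}\|R_0\|\longrightarrow0.
\end{equation}
In particular $z(\omega)I-X$ is invertible for all $0<|\omega|\leq r$ once $N$ is large.
\end{proof}

\subsection{Isotropic limit law}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $0<|\omega|\leq r$. By \eqref{eq:param} we may assume that $Q=G(I+R_0)$ with $\|R_0\|\leq1/2$. Put $g:=u^*G$ and $D:=u^*Gv-\omega u^*v$. Since $u^*Q=g(I+R_0)$,
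$$ D=R_1-gR_0v. $$
Since $W=Gvu^*Q+GR_2$, we also have
$$ D\,g(I+R_0)=R_3-gR_2. $$
Use the first identity if $\|g\|\leq1$. If $\|g\|>1$, use the second and divide by $\|g\|$. In both cases
$$ |D|\leq\|R_0\|+|R_1|+2\|R_2\|+2\|R_3\|. $$
The theorem follows from \eqref{eq:param}, Lemma \ref{lem:R123} and Theorem \ref{thm:negl}.
\end{proof}

\subsection{Low rank perturbations}

\begin{proof}[Proof of the convergence statements in Theorem \ref{thm:main}]
Write $C_N=A_NB_N$, where $A_N$ is $N\times d$, $B_N$ is $d\times N$, $d$ is fixed, and both factors have bounded norm. By Sylvester's identity,
\begin{equation} \label{eq:det}
f_N(\omega):=\det(I-B_NG_N(\omega)A_N)=\frac{\det(z(\omega)I-X_N-C_N)}{\det(z(\omega)I-X_N)}.
\end{equation}
The zeros of $g_N(\omega):=\det(I-\omega B_NA_N)$ are the reciprocals of the nonzero eigenvalues of $C_N$.

Assume {\bf P} and {\bf T}. By Theorems \ref{thm:no}(i) and \ref{thm:iso}, the following holds almost surely: on each compact subset of the unit disk, $f_N$ is holomorphic for large $N$ and $f_N-g_N\to0$ uniformly. Fix such a realization. The set
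$$ \mathcal D:=\{0\}\cup\{0<|\omega|<1:z(\omega)\notin\mathcal E_{\rho,2\delta}\} $$
is open and has compact closure in the disk. For large $N$, the zeros of $f_N$ in $\mathcal D$ correspond, with multiplicity, to the eigenvalues of $X_N+C_N$ outside $\mathcal E_{\rho,2\delta}$. The zeros of $g_N$ in $\mathcal D$ are $1/\lambda_1,\dots,1/\lambda_j$.

Every subsequence has a further subsequence along which $g_N$ converges to a polynomial $g$ with $g(0)=1$. By admissibility, if $g(\omega)=0$ and $|\omega|<1$, then $\dist(z(\omega),\mathcal E_\rho)\notin(\delta,3\delta)$. So $g$ has no zero on $\partial\mathcal D$. By Hurwitz's theorem, the zeros of $f_N$ in $\mathcal D$ and those of $g_N$ in $\mathcal D$ both converge to the zeros of $g$ in $\mathcal D$, with multiplicity. These limits are nonzero, so $\Delta_N\to0$ along the further subsequence. Hence $\Delta_N\to0$.

Under {\bf P} alone, every subsequence has a further subsequence along which $f_N-g_N\to0$ locally uniformly, almost surely. The same argument then gives $\Delta_N\to0$ in probability.
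\end{proof}

\subsection{Entries with nonzero mean}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Choose $r<1$ so that $\C\setminus\mathcal E_{\rho,\delta}$ lies in the image of $\{0<|\omega|<r\}$, and let $h_N:=\varphi_N^*G_N\varphi_N$. By \eqref{eq:taylor}, $h_N(\omega)-\omega$ vanishes to second order at the origin. Theorem \ref{thm:iso} and the maximum principle give, almost surely,
$$ h_N(\omega)=\omega+o(1)\,\omega^2\quad\text{uniformly for }|\omega|\leq r. $$
By \eqref{eq:det}, the eigenvalues in the image of $\{0<|\omega|<r\}$ correspond to the solutions of $h_N(\omega)=(\mu\sqrt N)^{-1}$. By Rouch\'e's theorem there is exactly one solution $\omega_N$ for large $N$. It satisfies $\mu\sqrt N=1/h_N(\omega_N)=1/\omega_N+o(1)$. Therefore $\omega_N\to0$ and $z(\omega_N)=\mu\sqrt N+o(1)$.
\end{proof}

\section{Bounds on the error terms} \label{sec:errors}

In both Theorem \ref{thm:lollipop} and Theorem \ref{thm:negl}, the coefficient of $\omega^m$ is a sum of polynomially many diagram sums $Z$. To prove almost sure convergence, it is therefore enough to show for every $r<1$ that the supremum of $r^m\|Z\|$, over all $m$ and all these $Z$, tends to zero almost surely.

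\subsection{Lollipops}

We first treat bounded variables.

\begin{lemma} \label{lem:fourth}
With the notation of Lemma \ref{lem:comp}, $\E\|\tilde L_{k,\ell}\|_4^4\leq(Ck)^{4k}/N$.
\end{lemma}

\begin{proof}
Expanding the trace gives a sum over four labelings $\pi_1,\dots,\pi_4$, in which $\pi_1$ shares the label of its column root with $\pi_2$ and that of its row root with $\pi_4$. Each term is at most $C^{4k}N^{-2k}$ in absolute value. A term vanishes unless every pair used by one labeling is also used by another. Every vertex of a lollipop meets an edge. So in a nonzero term each label is used by at least two labelings, and there are at most $2k$ labels.

Suppose there are $2k$, so that each label is used exactly twice. If a label is shared by $\pi_1$ and $\pi_4$, then every edge of $\pi_1$ at that label must be an edge of $\pi_4$. Its other endpoint is then shared by $\pi_1$ and $\pi_4$ as well. Starting from the row root and using connectedness, we find that all labels of $\pi_1$ are shared with $\pi_4$. The label of its column root is then used three times, a contradiction.

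Hence there are at most $2k-1$ labels, and at most $N^{2k-1}(2k)^{4k}$ nonzero terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lollipop}]
Fix $0<r<r_1<1$ and take $N_i$ from Lemma \ref{lem:doob}. For $N_{i-1}<N\leq N_i$ we have $r^kN^{-k/2}\leq r_1^kN_i^{-k/2}$. By that lemma and the Borel--Cantelli lemma, it suffices to prove
\begin{equation} \label{eq:lollisum}
\sum_{N\in\{N_i\}}\ \sum_{k\geq1}\sum_{\ell=1}^k\E\Phi(r_1^kL_{k,\ell})<\infty.
\end{equation}
Choose $\eps$ so that $t:=r_1(1+\eps)$ satisfies $t^2(1+\eps)<1$, and apply \eqref{eq:comp1}. In what follows $\sigma_F$ refers to $L_{k,\ell}$, so that $\sigma\leq1$.

By \eqref{eq:comp2} and Lemma \ref{lem:fourth},
$$ \E\Phi(r_1^k\tilde L_{k,\ell})\leq C\min\{(Ck)^{4k}/N,\ t^k\}. $$
Use the first bound for $k\leq\sqrt{\log N}$ and the second for larger $k$. The sum over $k$ and $\ell$ is $O(e^{-c\sqrt{\log N}})$ for some $c>0$, which is summable along $\{N_i\}$.

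We turn to the terms with $F\neq\emptyset$. Since $\Psi$ is increasing, we may replace the factor $|s_{ij}|$ of $\eta_F$ by a copy of $|\xi_1\xi_2|+1$ if $i\neq j$, and by a copy of $|y_{11}|+\E|y_{11}|$ if $i=j$. The resulting product $\bar\eta_F$ has a law that does not depend on $N$.

Regard $F$ as a graph with $n(F)\geq1$ vertices, each meeting an edge. Let $a(F)$ be the number of embeddings of $F$ into $H_{k,\ell}$ that respect the kinds and orientations of edges. This number depends only on the isomorphism type of $F$. If $F\subset\pi(H_{k,\ell})$, then $\pi^{-1}$ restricts to such an embedding, so
$$ \sigma_F^2\leq a(F)N^{-n(F)}. $$
A set $F$ together with an embedding is specified by a set $F_0$ of edges of $H_{k,\ell}$ and a labeling of the vertices of $F_0$. There are at most $N^{n(F_0)}$ such labelings. Therefore
$$ \sum_{F\neq\emptyset}K^{|F|}\E\Psi(t^k\sigma_F\eta_F)\leq t^{2k}\sum_{F_0\neq\emptyset}K^{|F_0|}\,\E\Big[\bar\eta_{F_0}^2\,\Theta\big(t^k\sqrt{a(F_0)}\,\bar\eta_{F_0}N^{-n(F_0)/2}\big)\Big]. $$
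Since $N_i$ grows geometrically, $\sum_i\Theta(xN_i^{-n/2})\leq C$ uniformly in $x\geq0$ and $n\geq1$. The sum of the right-hand side over $N\in\{N_i\}$ is thus at most
$$ Ct^{2k}\sum_{F_0}K^{|F_0|}\E\bar\eta_{F_0}^2\leq Ct^{2k}(1+K\tau)^k\leq C\big(t^2(1+\eps)\big)^k. $$
Here we used that at most one edge is not an arc. Summing over $k$ and $\ell$ gives \eqref{eq:lollisum}.
\end{proof}

\subsection{Negligible terms}

When the coefficients vary arbitrarily with $N$ there is no martingale, and we must sum over all $N$. This is where {\bf T} enters. With $\eta,\tau,\kappa$ as in Lemma \ref{lem:comp}, let $\Pi_j$ be a product of $j$ independent copies of $\eta$, and put
$$ g_j(s):=\sup_{0\leq s'\leq s}\E\big[\Pi_j^2\,\Theta(s'\Pi_j)\big],\qquad0\leq s\leq1. $$

\begin{lemma} \label{lem:tail}
Assume {\bf T}. For all $j\geq0$, $a\geq0$ and $\alpha\in\{1/2,1\}$,
$$ \sum_{N:\,aN^{-\alpha}\leq1}\frac1N\,g_j(aN^{-\alpha})\leq C(j+1)^2\tau^j, $$
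where $C$ does not depend on $j$ or $a$.
\end{lemma}

\begin{proof}
The function $g_j$ is nondecreasing and at most $\tau^j$. So the sum is at most $\tau^j+2\int_0^1g_j(s)\,ds/s$. Since $g_0(s)=s^\kappa$, we may assume $j\geq1$.

Let $\psi_\eta(t):=\sup_{x\geq t}x^2\Prob(\eta>x)$. This function is bounded, and $\psi_\eta(t)\leq16\psi(t/4)$ for $t\geq4$. Hence $\int_1^\infty\psi_\eta(t)\,dt/t<\infty$. Since $\Psi'(x)\leq3x\Theta(x)$, for all $b,t>0$ we have
\begin{align*}
\E\big[\eta^2\Theta(b\eta)\ind{\eta>t}\big]&=b^{-1}\int_0^\infty\Psi'(bx)\,\Prob(\eta>\max\{x,t\})\,dx\\
&\leq3\psi_\eta(t)\int_0^\infty\Theta(bx)\frac{dx}x=\frac6\kappa\,\psi_\eta(t).
\end{align*}
If all factors of $\Pi_j$ are at most $s^{-1/(2j)}$, then $s'\Pi_j\leq s^{1/2}$ for $s'\leq s$. If some factor is larger, we condition on the others and apply the last display. This gives
$$ g_j(s)\leq s^{\kappa/2}\tau^j+\frac{6j}\kappa\,\tau^{j-1}\psi_\eta\big(s^{-1/(2j)}\big). $$
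Finally, $\int_0^1\psi_\eta(s^{-1/(2j)})\,ds/s=2j\int_1^\infty\psi_\eta(t)\,dt/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negl}]
Lemma \ref{lem:L2} gives $\E\sum_mr^m\sum_{H\in\mathcal H_m}\|Z_H\|_2=O(N^{-1/2})$. This proves convergence in probability.

Suppose $R$ is flat. Fix $0<r<r_1<1$ and take $N_i$ from Lemma \ref{lem:doob}. For $H\in\mathcal H_m$ we have $n(H)\leq m+2$. So for $N_{i-1}<N\leq N_i$ the coefficient $c$ of $Z_H$ satisfies
$$ r^{2m}|c|^2\leq Cm^Ar_1^{2m}N_i^{-n(H)-1}. $$
By Lemmas \ref{lem:L2} and \ref{lem:doob},
$$ \Prob\Big(\max_{N_{i-1}<N\leq N_i}r^m\|Z_H\|_2\geq\lambda\Big)\leq C\lambda^{-2}m^{A+2}r_1^{2m}N_i^{-1}. $$
This is summable over $H$, $m$ and $i$, which proves almost sure convergence.

Now assume {\bf T}, and let $R$ be any negligible sequence. It suffices to show that
\begin{equation} \label{eq:complete}
\sum_{m\geq1}\sum_{H\in\mathcal H_m}\sum_{N\geq1}\E\Phi(r^mZ_H)<\infty.
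\end{equation}
Choose $\eps$ so that $t:=r(1+\eps)^2$ satisfies $t^2(1+\eps)<1$. Fix $H\in\mathcal H_m$, and put $b_F:=C_1^{-1}r^m(1+\eps)^m\sigma_F$, where $\sigma_F$ refers to $Z_H$. If the constant $C_1$ is large enough, \eqref{eq:negl} gives
\begin{equation} \label{eq:bF}
\sum_{|F|=j}b_F^2\leq\binom mj\frac{t^{2m}}N,\qquad b_F\leq\frac1{2\sqrt N},
\end{equation}
and also $b_F\leq1/(2N)$ whenever $F$ contains the variable of a link. By Lemma \ref{lem:comp}, with $\eta_\emptyset:=1$,
$$ \E\Phi(r^mZ_H)\leq C\sum_FK^{|F|}\,\E\Psi(b_F\eta_F). $$

Let $(\zeta,\alpha):=(|\xi_1\xi_2|,1)$ if $H$ has a link, and $(\zeta,\alpha):=(|y_{11}|,1/2)$ otherwise. Put
$$ \Gamma_j(N):=g_j(N^{-1/2})+\E\Big[\zeta^2g_j\Big(\frac\zeta{2N^\alpha}\Big)\ind{\zeta\leq2N^\alpha}\Big]. $$
If $F$ contains exactly $j$ arc variables, we claim that
$$ \E\Psi(b_F\eta_F)\leq Cb_F^2\,\Gamma_j(N). $$
When $|F|=j$ this follows from \eqref{eq:bF} and the definition of $g_j$. Otherwise $F$ contains one further variable, and $b_F\leq1/(2N^\alpha)$. The corresponding factor of $\eta_F$ is stochastically dominated by $C\max\{1,\zeta\ind{\zeta\leq2N^\alpha}\}$, and the claim follows by conditioning on $\zeta$.

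Since $\E\zeta^2<\infty$, Lemma \ref{lem:tail} gives $\sum_N\Gamma_j(N)/N\leq C(j+1)^2\tau^j$. By \eqref{eq:bF},
\begin{align*}
\sum_N\E\Phi(r^mZ_H)&\leq Ct^{2m}\sum_{j=0}^m\bigg[\binom mj+\binom m{j+1}\bigg](j+1)^2(K\tau)^j\\
&\leq Cm^3\big(t^2(1+\eps)\big)^m.
\end{align*}
This proves \eqref{eq:complete}.
\end{proof}

\section{Necessity of the conditions} \label{sec:nec}

\subsection{The product condition} \label{sec:necP}

We prove Theorem \ref{thm:no}(ii). Let $\zeta:=|\xi_1\xi_2|$ and assume $\E\zeta^2=\infty$. The outliers will come from single large products $y_{ij}y_{ji}$. As in Feller's treatment of sums with infinite variance \cite{F}, the relevant scale is set by the truncated second moment
$$ V(t):=1+\E\min\{\zeta,t\}^2. $$
The function $V$ increases to infinity, while $V(t)/t^2$ is continuous and strictly decreasing from $\infty$ to $0$. Fix $0<\beta<1$, and define $t_N$, $\Lambda=\Lambda_N$ and $p_N$ by
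$$ \frac{V(t_N)}{t_N^2}=\frac{\beta^2}{N^2},\qquad\Lambda^2:=\frac{t_N}N,\qquad p_N:=\Prob(\zeta>t_N,\ |\xi_1|\leq N,\ |\xi_2|\leq N). $$
Then $\Lambda^4=V(t_N)/\beta^2\to\infty$ and $p_N\leq\Prob(\zeta>t_N)\leq\beta^2/N^2$.

\begin{lemma} \label{lem:div}
$\sum_NNp_N=\infty$.
\end{lemma}

\begin{proof}
By the two monotonicity properties, $\min\{\zeta,t\}^2/V(t)\leq\zeta^2/V(\zeta)$. As $t\to\infty$, the left-hand side tends to zero pointwise while its mean tends to one. By dominated convergence, $\zeta^2/V(\zeta)$ cannot be integrable. Since $\zeta>t_N$ is equivalent to $\beta^2\zeta^2/V(\zeta)>N^2$, we get $\sum_NN\Prob(\zeta>t_N)=\infty$. On the other hand, $\sum_NN\Prob(|\xi_i|>N)<\infty$ for $i=1,2$.
\end{proof}

Let $\mathcal G_N$ be the event that $\|X_N^k\|_2\leq5\sqrt N(\Lambda/1000)^k$ for all $k\geq0$.

\begin{lemma} \label{lem:good}
$\Prob(\mathcal G_N)\geq1-C_0\beta-o(1)$ for an absolute constant $C_0$.
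\end{lemma}

\begin{proof}
The proof of Lemma \ref{lem:identity} uses nothing but \eqref{eq:omega}. We apply it with $s_{ii}=y_{ii}$ and $\nu_N=0$, with the products truncated at $t_N$, and with both $\rho$ and $\rho_N$ replaced by $\rho':=\E[\xi_1\xi_2\ind{\zeta\leq t_N}]$. Outside an event of probability at most $\beta^2$,
$$ \big((\omega^{-1}+\rho'\omega)I-X\big)Q=I+R_0. $$
The variables on links now have second moment at most $V(t_N)$, and links occur only in lollipops with $k\geq2$. Let $\omega_0:=2000/\Lambda$, which tends to zero. Lemma \ref{lem:L2} gives
$$ \E\sup_{|\omega|\leq\omega_0}\|R_0\|_2\leq C\omega_0^2\sqrt{V(t_N)}+o(1)\leq C\beta+o(1) $$
with absolute constants, and $\E\sup_{|\omega|\leq\omega_0}\|\omega^{-1}Q-I\|_2=o(\sqrt N)$. So with probability at least $1-C_0\beta-o(1)$, the identity holds and we have $\|R_0\|\leq1/2$ and $\|Q\|_2\leq2|\omega|\sqrt N$ for $|\omega|\leq\omega_0$.

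For large $N$, each $z$ with $|z|\geq\Lambda/1000$ equals $\omega^{-1}+\rho'\omega$ for some $|\omega|\leq5/(4|z|)\leq\omega_0$. For all such $z$, the matrix $zI-X$ is then invertible and $\|(zI-X)^{-1}\|_2\leq5\sqrt N/|z|$. Cauchy's formula on the circle $|z|=\Lambda/1000$ gives the bound on $X^k$.
\end{proof}

\begin{lemma} \label{lem:plant}
For large $N$, on the event $\mathcal G_N$,
$$ \Prob\big(\spr(N^{-1/2}Y_{N+1})>\Lambda/4\ \big|\ Y_N\big)\geq Np_N/8. $$
\end{lemma}

\begin{proof}
Condition on $Y_N$ and write
$$ N^{-1/2}Y_{N+1}=\begin{pmatrix}X&c\\b^\T&d\end{pmatrix}. $$
By the Schur complement formula, each zero in $|z|>\Lambda/4$ of
$$ f(z):=z^2-zd-\sum_{k\geq0}z^{-k}\,b^\T X^kc $$
is an eigenvalue of this matrix. Put
$$ h_i:=\sum_{k\geq1}(\Lambda/4)^{-k}\big(\|e_i^\T X^k\|+\|X^ke_i\|\big). $$
On $\mathcal G_N$ the average of the $h_i$ is at most $10\sum_{k\geq1}250^{-k}<1/20$. So $h_i\leq1/10$ for at least $N/2$ indices $i$.

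Fix such an index. Let $A_i$ be the event that $|b_ic_i|>\Lambda^2$ and $|b_i|,|c_i|\leq\sqrt N$; it has probability $p_N$. Condition on a value of $(b_i,c_i)$ in $A_i$, and let $b',c'$ be the vectors $b,c$ with the $i$th coordinate set to zero. Then
$$ b^\T X^kc-b_ic_i(X^k)_{ii}=b_i\,e_i^\T X^kc'+c_i\,b'^\T X^ke_i+b'^\T X^kc'. $$
The first two terms vanish if $k=0$. In general their expected moduli are at most $\|e_i^\T X^k\|$ and $\|X^ke_i\|$. In the third term, the diagonal part has $L^1$ norm at most $\|X^k\|_2/\sqrt N$, and the off-diagonal part has $L^2$ norm at most $\sqrt2\|X^k\|_2/N$. Hence
$$ T:=\frac\Lambda4|d|+\sum_{k\geq0}(\Lambda/4)^{-k}\big|b^\T X^kc-b_ic_i(X^k)_{ii}\big| $$
has conditional mean $O(\Lambda)$. For large $N$, therefore, $T\leq\Lambda^2/2$ with conditional probability at least $1/2$. In that case, on the circle $|z|=\Lambda/4$,
$$ |f(z)+b_ic_i|\leq\frac{\Lambda^2}{16}+\frac{|b_ic_i|}{10}+\frac{\Lambda^2}2<|b_ic_i|. $$
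So $f$ has winding number zero on this circle. Since it has a double pole at infinity, it has two zeros outside the circle.

The $A_i$ are independent. By Bonferroni's inequality, the probability in question is at least $Np_N/4-(Np_N)^2$, and $Np_N\leq1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}(ii)]
Let $\Sigma:=\sum_NNp_N\mathbf 1_{\mathcal G_N}$. For every finite $x$,
$$ x\geq\E\big[\Sigma\ind{\Sigma\leq x}\big]\geq\sum_NNp_N\big(\Prob(\Sigma\leq x)-\Prob(\mathcal G_N^c)\big)_+. $$
Lemmas \ref{lem:div} and \ref{lem:good} force $\Prob(\Sigma\leq x)\leq C_0\beta$. Thus $\Sigma=\infty$ with probability at least $1-C_0\beta$. By Lemma \ref{lem:plant} and L\'evy's conditional Borel--Cantelli lemma, with at least this probability $\spr(N^{-1/2}Y_{N+1})>\Lambda_N/4$ infinitely often. Since $\Lambda_N\to\infty$ and $\beta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{The tail condition}

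\begin{lemma} \label{lem:baduv}
If {\bf T} fails, there are deterministic unit vectors $u_N,v_N$, for $N\geq2$, with $u_N^*v_N=0$, such that almost surely $|u_N^*X_Nv_N|\geq1/2$ infinitely often.
\end{lemma}

\begin{proof}
The integral in {\bf T} still diverges when the maximum is replaced by one of $|\xi_1|,|\xi_2|$. After transposing if necessary, we may assume that this is $|\xi_2|$. Let $m_l$ be the supremum of $x^2\Prob(|\xi_2|>x)$ over $2^{2^l}\leq x<2^{2^{l+1}}$. The integral over $[2,\infty)$ is at most $\sum_l2^l\sum_{l'\geq l}m_{l'}$, so $\sum_l2^lm_l=\infty$. Choose points at which these suprema are attained up to a factor of two, and keep either the even or the odd indices. This yields a sequence with
\begin{equation} \label{eq:xl}
x_{l+1}>x_l^2,\qquad\sum_lx_l^2q_l\log x_l=\infty,\qquad q_l:=\Prob(|\xi_2|>x_l).
\end{equation}
Let $n:=\lfloor x_l^2/N\rfloor$ if $2x_l\leq N\leq x_l^2$ for some $l$, and $n:=1$ otherwise. Then $1\leq n<N$. Take $u_N:=e_N$ and $v_N:=n^{-1/2}(e_1+\dots+e_n)$. The random variables
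$$ u_N^*X_Nv_N=(Nn)^{-1/2}\sum_{i\leq n}y_{Ni} $$
are independent for different $N$.

Let $2x_l\leq N\leq x_l^2$ with $N\geq10$. Then $Nn\leq x_l^2$ and $nq_l\leq1/N$. For each $i\leq n$, Chebyshev's inequality shows that with probability at least $q_l(1-4/N)$ we have $|y_{Ni}|>x_l$ while the other terms have a sum of modulus at most $\sqrt{Nn}/2$. By Bonferroni's inequality,
$$ \Prob\big(|u_N^*X_Nv_N|\geq1/2\big)\geq nq_l(1-4/N)-(nq_l)^2\geq\frac{x_l^2q_l}{4N}. $$
By \eqref{eq:xl} these probabilities have infinite sum, and the second Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof that (i) implies (ii) in Theorem \ref{thm:main}]
Assume (i). Taking $C_N=0$ and using Theorem \ref{thm:no}(ii), we see that {\bf P} holds. Suppose that {\bf T} fails, and take $u_N,v_N$ from Lemma \ref{lem:baduv}.

By Montel's theorem, the holomorphic functions on $\{|\omega|<1/2\}$ that vanish at the origin and omit the values $\pm1$ form a locally bounded family. Let $K_*$ bound the moduli of their coefficients of $\omega^2$, and fix $K>2K_*$.

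The matrices $C_N^\pm:=\pm Kv_Nu_N^*$ are nilpotent, so both sequences are $\delta$-admissible for every $\delta>0$, with $j=0$. Choose $\delta$ so small that $z(\omega)\notin\mathcal E_{\rho,2\delta}$ for $0<|\omega|<1/2$. By (i), almost surely for large $N$, none of $X_N$ and $X_N+C_N^\pm$ has an eigenvalue outside $\mathcal E_{\rho,2\delta}$. By \eqref{eq:det}, the function $Ku_N^*G_N(\omega)v_N$ then belongs to the family above. By \eqref{eq:taylor}, its coefficient of $\omega^2$ is $Ku_N^*X_Nv_N$. Hence $|u_N^*X_Nv_N|<1/2$ for all large $N$, contradicting Lemma \ref{lem:baduv}.
\end{proof}

\appendix

\section{Proof of the comparison inequality} \label{app:comp}

We first replace a single real random variable by a multiple of a random sign.

\begin{lemma} \label{lem:one}
There is an absolute constant $K_0$ with the following property. Let $a,b$ be matrices of the same size, let $x$ be a centered real random variable with $\E x^2\leq s^2$, where $s>0$, and let $\epsilon$ be a uniform random sign. Then
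$$ \E\Phi(a+xb)\leq\E\Phi(a+K_0s\epsilon b)+K_0\,\E\Phi(xb). $$
\end{lemma}

\begin{proof}
For real $t$ let $h(t):=(1+\|a+tb\|_4^4)^{1/4}$. This function is smooth, convex, at least one, and Lipschitz with constant $\|b\|_4$. Put $f:=h^{3/2}$ and
$$ D(t):=f(t)-f(0)-tf'(0),\qquad D_*:=D(s)+D(-s). $$
The function $D$ is convex and nonnegative, and $D(0)=0$. We claim that, for an absolute constant $C\geq1$,
\begin{equation} \label{eq:D}
D(t)\leq C(1+t^2/s^2)D_*+C\Phi(tb).
\end{equation}
For $|t|\leq s$ this follows from convexity. If $\|tb\|_4\geq h(0)/2$, the Lipschitz bound gives $D(t)\leq C\|tb\|_4^{3/2}\leq C\Phi(tb)$.

In the remaining case, $|t|>s$ and $h\asymp h(0)$ on $[-|t|,|t|]$. The function $q:=h^4$ is a convex polynomial $\sum_{i=0}^4c_it^i$ with $c_4=\|b\|_4^4$. We have
$$ f''=\tfrac34h^{-1/2}(h')^2+\tfrac32h^{1/2}h'',\qquad q''=12h^2(h')^2+4h^3h'', $$
and all four terms are nonnegative. So $f''\asymp h(0)^{-5/2}q''$ on this interval. Integrating twice,
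$$ D(t')\asymp h(0)^{-5/2}(c_2t'^2+c_3t'^3+c_4t'^4)\qquad(|t'|\leq|t|). $$
Add these estimates at $\pm t$, and then at $\pm s$. This gives
$$ D(t)\leq Ch(0)^{-5/2}(c_2t^2+c_4t^4),\qquad h(0)^{-5/2}c_2s^2\leq CD_*. $$
Since $h(0)\geq\max\{1,\|tb\|_4\}$, we also have $h(0)^{-5/2}c_4t^4\leq C\Phi(tb)$. This proves \eqref{eq:D}.

Consequently,
$$ \E\Phi(a+xb)-\Phi(a)=\E D(x)\leq2CD_*+C\,\E\Phi(xb). $$
With $K_0:=4C$, convexity gives $2CD_*\leq\E D(K_0s\epsilon)=\E\Phi(a+K_0s\epsilon b)-\Phi(a)$.
\end{proof}

We also need a standard form of Bonami's lemma \cite{Bon}. We include the short proof.

\begin{lemma} \label{lem:bonami}
Consider finitely many independent centered real random vectors. Suppose that every linear functional $h$ of any one of them satisfies $\E h^4\leq B_0(\E h^2)^2$. Let $f$ be a real polynomial of degree at most $k$ that is affine in each vector. Then $\E f^4\leq B_1^{2k}(\E f^2)^2$, where $B_1:=\max\{4,\sqrt{3B_0}\}$.
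\end{lemma}

\begin{proof}
We induct on the number of vectors. Write $f=g+h$ with $h=\sum_lb_lx_l$. Here the $x_l$ are orthonormal linear functionals of the last vector, and $g,b_l$ depend only on the other vectors, with $\deg b_l\leq k-1$. Let $w:=\sum_lb_l^2$. Using $4gh^3\leq2g^2h^2+2h^4$, we get
$$ \E f^4\leq\E g^4+8\,\E[g^2w]+3B_0\,\E w^2. $$
By induction and Minkowski's inequality, $(\E w^2)^{1/2}\leq B_1^{k-1}\E h^2$. By the Cauchy--Schwarz inequality, the right-hand side is then at most $B_1^{2k}(\E g^2+\E h^2)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Choose $0<\beta<1/12$ with $(1-6\beta)^{-1}+\beta\leq(1+\eps)^{1/3}$. The number $\tau>0$ will be chosen below in terms of $\beta$ and $\eps$. For $T>0$ write
$$ \hat\xi_l:=\xi_l\ind{|\xi_l|\leq T}-\E\big[\xi_l\ind{|\xi_l|\leq T}\big],\qquad\check\xi_l:=\xi_l-\hat\xi_l,\qquad\eta:=|\check\xi_1|+|\check\xi_2|. $$
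Given $\tau$, take $T$ so large that $\E\eta^2\leq\tau$.

\emph{Replacement at one pair.} For $i<j$ let $(x_1,x_2,x_3):=(y_{ij},y_{ji},s_{ij})$. Split $x_l=\hat x_l+\check x_l$ as above for $l=1,2$, and put $\hat x_3:=0$ and $\check x_3:=x_3$. Let $d_1=d_2:=\sqrt\tau$ and $d_3:=(1+\E|\xi_1\xi_2|^2+\E|y_{11}|^2)^{1/2}$, so that $\E|\check x_l|^2\leq d_l^2$. With new independent signs $\epsilon_l,\epsilon_l'$, define
$$ \tilde x_l:=\frac{\hat x_l}{1-6\beta}+\frac{K_0d_l}\beta\big(\epsilon_l+\sqrt{-1}\,\epsilon_l'\big). $$
These variables are centered and bounded, and their joint law does not depend on $N$.

Let $a,b_1,b_2,b_3$ be matrices. Put $h_0:=\sum_l\hat x_lb_l$, and let $h_1,\dots,h_6$ be the matrices $(\Re\check x_l)b_l$ and $(\Im\check x_l)\sqrt{-1}\,b_l$. By convexity,
$$ \Phi\Big(a+\sum_lx_lb_l\Big)\leq(1-6\beta)\,\Phi\Big(a+\frac{h_0}{1-6\beta}\Big)+\beta\sum_{q=1}^6\Phi\Big(a+\frac{h_q}\beta\Big). $$
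Take expectations and apply Lemma \ref{lem:one} to the last six terms. By Jensen's inequality, each of the seven resulting expectations that involve $a$ is at most $\E\Phi(a+\sum_l\tilde x_lb_l)$, and their weights sum to one. Since $\Phi(Z/\beta)\leq C\beta^{-4}\Phi(Z)$, we obtain
\begin{equation} \label{eq:pair}
\E\Phi\Big(a+\sum_lx_lb_l\Big)\leq\E\Phi\Big(a+\sum_l\tilde x_lb_l\Big)+K\sum_l\E\Phi(|\check x_l|b_l),
\end{equation}
where $K\geq1$ depends only on $\beta$. The same holds for a diagonal pair, with $x_3=s_{ii}$ and $b_1=b_2=0$.

Now fix $\tau$ with $K\tau\leq\eps$ and $2K_0\sqrt\tau\leq\beta^2$. Then $\tilde x_1$ and $\tilde x_2$ have $L^2$ norm at most $(1+\eps)^{1/3}$.

\emph{Replacement at all pairs.} A diagram has no multiple edges, so $Z$ is affine in the variables attached to any one pair. Apply \eqref{eq:pair} to the pairs in turn, each time conditioning on everything else. At each pair we either substitute the $\tilde x_l$, or pass to the coefficient of one variable and gain a factor $|\check x_l|$ inside $\Phi$ and a factor $K$ outside. Since $|\check\xi_l|\leq\eta$, this gives
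\begin{equation} \label{eq:tensor}
\E\Phi(Z)\leq\sum_FK^{|F|}\,\E\Phi(\eta_F\,\partial_F\tilde Z),
\end{equation}
with $\eta_F$ independent of $\partial_F\tilde Z$.

\emph{The bounded variables.} Let $\mathcal N:=\|\partial_F\tilde Z\|_2$. By Lemma \ref{lem:L2},
$$ (\E\mathcal N^2)^{1/2}\leq C(k+1)(1+\eps)^{k/3}\sigma_F\leq C(1+\eps)^{2k/3}\sigma_F. $$
The real and imaginary parts of the $\tilde x_l$ span a fixed finite-dimensional space of bounded random variables, on which the $L^2$ and $L^4$ norms are equivalent. So Lemma \ref{lem:bonami} applies to the real and imaginary parts of each entry of $\partial_F\tilde Z$. By Minkowski's inequality, $\E\mathcal N^4\leq B_1^{2k}(\E\mathcal N^2)^2$. H\"older's inequality then gives
$$ \E\mathcal N^{2+\kappa}\leq(\E\mathcal N^2)^{1-\kappa/2}(\E\mathcal N^4)^{\kappa/2}\leq B_1^{\kappa k}(\E\mathcal N^2)^{1+\kappa/2}. $$
Choose $\kappa\in(0,1/2]$ with $B_1^\kappa\leq(1+\eps)^{2/3}$. We have $\Phi(Z')\leq C\|Z'\|_2^p$ for every matrix $Z'$ and every $p\in[3/2,4]$. Hence, for all $t\geq0$,
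$$ \E\Phi(t\,\partial_F\tilde Z)\leq C\min\big\{\E(t\mathcal N)^{2+\kappa},\ \E(t\mathcal N)^{2-\kappa}\big\}\leq C\,\Psi\big((1+\eps)^k\sigma_Ft\big). $$
The case $F=\emptyset$, $t=1$ is \eqref{eq:comp2}. Conditioning on $\eta_F$ in \eqref{eq:tensor} gives \eqref{eq:comp1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} Z. D. Bai, J. W. Silverstein, \emph{Spectral analysis of large dimensional random matrices}, second edition, Springer, New York (2010).

\bibitem{BY} Z. D. Bai, Y. Q. Yin, \emph{Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix}, Ann. Probab. \textbf{16} (1988), 1729--1741.

\bibitem{BGN} F. Benaych-Georges, R. R. Nadakuditi, \emph{The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices}, Adv. Math. \textbf{227} (2011), 494--521.

\bibitem{Bon} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

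\bibitem{BCCT} C. Bordenave, P. Caputo, D. Chafa\"i, K. Tikhomirov, \emph{On the spectral radius of a random matrix: an upper bound without fourth moment}, Ann. Probab. \textbf{46} (2018), 2268--2286.

\bibitem{BCG} C. Bordenave, D. Chafa\"i, D. Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022), 1163--1181.

\bibitem{CDF} M. Capitaine, C. Donati-Martin, D. F\'eral, \emph{The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations}, Ann. Probab. \textbf{37} (2009), 1--47.

\bibitem{DHS} J. Ding, S. B. Hopkins, D. Steurer, \emph{Estimating rank-one spikes from heavy-tailed noise via self-avoiding walks}, Advances in Neural Information Processing Systems \textbf{33} (2020).

\bibitem{F} W. Feller, \emph{An extension of the law of the iterated logarithm to variables without variance}, J. Math. Mech. \textbf{18} (1968), 343--355.

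\bibitem{FG} Q. Fran\c{c}ois, D. Garc\'ia-Zelada, \emph{Asymptotic analysis of the characteristic polynomial for the Elliptic Ginibre Ensemble}, {\tt arXiv:2306.16720}.

\bibitem{G} V. L. Girko, \emph{Elliptic law}, Theory Probab. Appl. \textbf{30}, no. 4 (1985).

\bibitem{HanFinite} Y. Han, \emph{Finite rank perturbation of non-Hermitian random matrices: heavy tail and sparse regimes}, {\tt arXiv:2407.21543}.

\bibitem{HanBand} Y. Han, \emph{Outliers and bounded rank perturbation for non-Hermitian random band matrices}, {\tt arXiv:2408.00567}.

\bibitem{HanLDP} Y. Han, \emph{Large deviations of the spectral radius of iid subgaussian random matrices}, {\tt arXiv:2610.05498}.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long, D. Minzer, \emph{Hypercontractivity for global functions and sharp thresholds}, J. Amer. Math. Soc. \textbf{37} (2024), 245--279.

\bibitem{Mas} L. Massouli\'e, \emph{Community detection thresholds and the weak Ramanujan property}, Proceedings of the 46th ACM Symposium on Theory of Computing (2014), 694--703.

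\bibitem{NgO} H. Nguyen, S. O'Rourke, \emph{The elliptic law}, Int. Math. Res. Not. (2015), no. 17, 7620--7689.

\bibitem{OR} S. O'Rourke, D. Renfrew, \emph{Low rank perturbations of large elliptic random matrices}, Electron. J. Probab. \textbf{19} (2014), no. 43; {\tt arXiv:1309.5326}.

\bibitem{Sodin} S. Sodin, \emph{Random matrices, non-backtracking walks, and orthogonal polynomials}, J. Math. Phys. \textbf{48} (2007), 123503.

\bibitem{Tao} T. Tao, \emph{Outliers in the spectrum of iid matrices with bounded rank perturbations}, Probab. Theory Related Fields \textbf{155} (2013), 231--263.

\bibitem{TV} T. Tao, V. Vu, \emph{Random matrices: universality of ESDs and the circular law}, with an appendix by M. Krishnapur, Ann. Probab. \textbf{38} (2010), 2023--2065.

\end{thebibliography}

\end{document}
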